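# A Short Proof of the Random Coding Exponents of Channel Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a receiver that knows the codebook and must decide which of two discrete memoryless channels carried an unknown codeword. Weinberger and Merhav derived the random coding exponents of the optimal detector from the joint large deviations of type class enumerators. We give a shorter proof, which evaluates the Bayes risk and needs only the means of the enumerators and of their pairwise products. The exponent emerges as the smaller of two convex programs, and a substitution argument identifies it with the original expression. The proof applies to arbitrary channels and also gives ensemble tightness. The misdetection bound of the original theorem is false at certain thresholds. We give a counterexample and determine the correct exponent at those thresholds.

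## I. Introduction

Consider a codeword sent over one of two memoryless channels, $W$ or $V$. The receiver should decode if the channel is $W$ and reject the block otherwise. Rejecting under $W$ is a *false alarm* (FA), and accepting under $V$ is a *misdetection* (MD). The optimal detector compares two likelihoods, each of which is a sum over the entire codebook.

The main theorem of Weinberger and Merhav [1, Theorem 6] gives the FA and MD exponents of this detector for fixed composition random codes. It extends their work [2] on distinguishing a codeword from noise. The obstacle is that both likelihoods depend on the same random codewords. The proof in [1] conditions on one type class enumerator, treats three ranges of its mean separately, and applies a double-exponential intersection lemma to the other enumerators. A further proposition converts the FA exponent into the MD exponent. The method is surveyed in [3], and its tail and intersection estimates also underlie the recent analysis [4], in which one hypothesis does not involve the codebook. We know of no other proof of the theorem.

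The closest work to ours is by Weinberger and Kochman [5], who obtained simpler achievability bounds from the Chernoff parameter of the two output distributions. Weighted sums of our functions $\Gamma_W$ and $\Gamma_V$ already appear in their bound for pure binning. They leave ensemble tightness as a conjecture.

In this paper, we evaluate the Bayes risk itself, which is a sum of minima of two likelihoods. The proof rests on two observations.

1. *The minimum is subadditive in each argument.* The risk therefore splits into terms involving at most two enumerators, and each term has an elementary expectation.
2. *The constraints in the formula of [1] are optimality conditions.* They need not be extracted from the error event, because they follow by substituting one joint distribution for another.

The use of such sums of minima is classical; see [6] for soft covering. The risk also appears in [1, Proposition 4] as a Lagrangian, although it is not evaluated there. Our use of Jensen's inequality in the lower bound is the device of [7].

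One correction is unavoidable. The theorem in [1] is stated for every real threshold, and in that generality its MD bound is false. Our proof gives the theorem whenever the random coding ensemble satisfies it, and gives the true MD exponent otherwise.

Section II fixes notation, and Section III describes the problem. Section IV contains the theorem and its proof, and Section V gives the counterexample. The appendix treats the FA exponent at the thresholds where the original statement fails. The main proof does not use it.

## II. Notation Conventions and Preliminaries

The alphabets $\mathcal X$ and $\mathcal Y$ are finite, logarithms are natural, $[t]_+=\max\{t,0\}$, and $\inf\emptyset=\infty$. An *$n$-type* is a distribution whose entries are multiples of $1/n$. We write $\mathcal T(\cdot)$ for a type class and $\hat Q_{\mathbf{xy}}$ for the joint type of $(\mathbf x,\mathbf y)$. The symbols $\doteq$, $\dot\le$ and $\dot\ge$ allow a factor $e^{o(n)}$ that is uniform over types.

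Fix a rate $R\ge0$. For a distribution $Q$ on $\mathcal X\times\mathcal Y$ with mutual information $I(Q)$, let

$$f_W(Q)=\sum_{x,y}Q(x,y)\log W(y|x),\qquad D_W(Q)=D(Q_{Y|X}\|W|Q_X),$$

$$F_W(Q)=f_W(Q)+[R-I(Q)]_+,\qquad c(Q)=[I(Q)-R]_+,$$

and likewise for $V$. The functions $f_W$, $F_W$ and $-D_W$ are continuous on the closed set $\mathcal Q_W=\{Q:f_W(Q)>-\infty\}$ and equal $-\infty$ elsewhere. From $D_W(Q)=I(Q)-H(Q_Y)-f_W(Q)$ we get

$$D_W(Q)-c(Q)=R-H(Q_Y)-F_W(Q).\tag{1}$$

Besides the usual estimates for type classes [8, Ch. 2], we use the following standard rounding to handle channels with zero entries.

*Rounding.* Suppose that $Q$ and $Q'$ have the same marginals and that $Q_X$ is an $n$-type. Then their entries can be rounded to adjacent multiples of $1/n$, producing two $n$-types whose marginals again agree. Zero entries are preserved, and so is any marginal that was already an $n$-type.

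Indeed, for every real circulation $g$ on a finite directed graph there is an integer circulation between $\lfloor g\rfloor$ and $\lceil g\rceil$ [9, Ch. 11]. Apply this to the arcs $o\to x\to y\to y'\to x'\to o$, where primes denote copies of letters. These arcs carry $nQ_X(x)$, $nQ(x,y)$, $nQ_Y(y)$, $nQ'(x,y)$ and $nQ_X(x)$, respectively.

## III. Problem Formulation

A codebook is a list of $M=\lceil e^{nR}\rceil$ words $\mathbf x_m\in\mathcal X^n$. It induces the output distributions

$$W_{\mathcal C}(\mathbf y)=\frac1M\sum_{m}W(\mathbf y|\mathbf x_m),\qquad V_{\mathcal C}(\mathbf y)=\frac1M\sum_{m}V(\mathbf y|\mathbf x_m).$$

A detector with rejection region $\mathcal R_0$ has $P_{\rm FA}=W_{\mathcal C}(\mathcal R_0)$ and $P_{\rm MD}=1-V_{\mathcal C}(\mathcal R_0)$. For a sequence of codes, $E_{\rm FA}=\liminf-\frac1n\log P_{\rm FA}$, and $E_{\rm MD}$ is defined in the same way.

We say that a detector has *threshold* $\alpha$ if

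$$\{2e^{n\alpha}W_{\mathcal C}\le V_{\mathcal C}\}\subseteq\mathcal R_0\subseteq\{e^{n\alpha}W_{\mathcal C}\le V_{\mathcal C}\}.\tag{2}$$

This covers the Neyman–Pearson detector $\phi'$ analyzed in [1]. It also covers the detector/decoder $\phi^*$ of [1], which rejects when

$$a\sum_mW(\mathbf y|\mathbf x_m)+\max_mW(\mathbf y|\mathbf x_m)\le b\sum_mV(\mathbf y|\mathbf x_m),$$

with $a/b=e^{n\alpha}$ and $a\ge1$. This is the range in which [1] identifies the two detectors.

Define the unnormalized *Bayes risk*

$$L_n(\alpha)=\sum_{\mathbf y}\min\{W_{\mathcal C}(\mathbf y),\,e^{-n\alpha}V_{\mathcal C}(\mathbf y)\}.$$

Comparing the contributions of each $\mathbf y$ gives

$$L_n(\alpha)\le P_{\rm FA}+e^{-n\alpha}P_{\rm MD}\le2L_n(\alpha).\tag{3}$$

The left inequality holds for every detector, and the right one holds under (2).

Given $P_X$, we draw the codewords independently and uniformly from $\mathcal T(P_n)$, where the $n$-types $P_n$ converge to $P_X$. The *random coding exponents* are the limits of $-\frac1n\log\mathbb EP_{\rm FA}$ and $-\frac1n\log\mathbb EP_{\rm MD}$. As in [1], these limits are taken with $P_n=P_X$, along the blocklengths for which $P_X$ is an $n$-type. Our achievability statements hold for every $P_X$ and along all blocklengths.

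## IV. Exact Random Coding Exponents

### A. Definitions and Main Result

A *pair* $(\tilde Q,\bar Q)$ consists of two joint distributions with $X$-marginal $P_X$ and a common $Y$-marginal. We first recall the exponent of [1]. Let

$$\mathbf s(\tilde Q_Y,\gamma)=\inf\big\{I(Q)+[\gamma-\alpha-f_W(Q)]_+:\ Q\in\mathcal Q_W,\ Q_X=P_X,\ Q_Y=\tilde Q_Y\big\}.$$

Let $E_A$ be the infimum of $D_W(\tilde Q)$ subject to $\tilde Q_X=P_X$ and

$$(\mathcal J_1)\ \ f_W(\tilde Q)+\alpha\le f_V(\tilde Q),\qquad(\mathcal J_2)\ \ \mathbf s(\tilde Q_Y,f_V(\tilde Q))\ge R.$$

Let $E_B$ be the infimum of $D_W(\tilde Q)+c(\bar Q)$ over pairs subject to

$$(\mathcal K_2)\ \ f_W(\bar Q)+\alpha\le f_V(\bar Q),\qquad(\mathcal K_3)\ \ f_W(\tilde Q)+\alpha\le F_V(\bar Q),$$

$$(\mathcal K_4)\ \ \mathbf s(\tilde Q_Y,F_V(\bar Q))\ge R.$$

Put $E_{\rm TE}(\alpha)=\min\{E_A,E_B\}$. Theorem 6 of [1] asserts that, for all $P_X$ and $\alpha$, some sequence of codes of rate $R$ satisfies

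$$E_{\rm FA}\ge E_{\rm TE}(\alpha),\qquad E_{\rm MD}\ge E_{\rm TE}(\alpha)-\alpha,\tag{4}$$

up to an arbitrarily small slack. These values are also presented there as the exact random coding exponents.

Our exponent is a minimum over all pairs. Define

$$\Gamma_W(\tilde Q,\bar Q)=D_W(\tilde Q)+c(\bar Q)\,\mathbb I\{\tilde Q\ne\bar Q\},$$

$$\Gamma_V(\tilde Q,\bar Q)=D_V(\bar Q)+c(\tilde Q)\,\mathbb I\{\tilde Q\ne\bar Q\},$$

$$E(\alpha)=\min_{(\tilde Q,\bar Q)}\max\{\Gamma_W,\ \Gamma_V+\alpha\},\qquad G(\alpha)=E(\alpha)-\alpha.\tag{5}$$

Both $\Gamma_W$ and $\Gamma_V$ are lower semicontinuous, so the minimum is attained. The function $E$ is nondecreasing and $G$ is nonincreasing. Hence they are either identically infinite or finite and continuous. We call $\alpha$ *saturated* if $G$ is finite and constant in a neighborhood of $\alpha$. If $W$ has no zero entries, this can happen only when $G(\alpha)=0$ (Section IV-C).

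**Theorem 1.** *Let $W$, $V$, $P_X$, $R\ge0$ and $\alpha\in\mathbb R$ be given, and let the detector have threshold $\alpha$.*

*(a) $E(\alpha)\le E_{\rm TE}(\alpha)$, with equality if $\alpha$ is not saturated.*

*(b) Some sequence of codes of rate $R$ has $E_{\rm FA}\ge E(\alpha)$ and $E_{\rm MD}\ge E(\alpha)-\alpha$.*

*(c) Let $R>0$. The random coding FA exponent equals $E(\alpha)$ if $G(\beta)<G(\alpha)$ for all $\beta>\alpha$. The random coding MD exponent equals $E(\alpha)-\alpha$ if $E(\beta)<E(\alpha)$ for all $\beta<\alpha$.*

Whenever $E(\alpha)=E_{\rm TE}(\alpha)$, part (b) is exactly (4). In every other case $\alpha$ is saturated, so $E$ is strictly increasing near $\alpha$. Part (c) then shows that the random coding MD exponent is $E(\alpha)-\alpha$, strictly below the value in (4). Thus Theorem 1 gives (4) whenever the ensemble satisfies it. For $R=0$, see Remark 6.

The FA half of (4) can survive where the MD half fails. For completeness, the appendix proves the following.

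**Proposition 2.** *Regard $E_{\rm TE}$ as a function of $(R,\alpha,P_X)$. Wherever it is lower semicontinuous, the codes in Theorem 1(b) can be chosen so that also $E_{\rm FA}\ge E_{\rm TE}$. This holds at every point if $W$ has no zero entries. Wherever $E_{\rm TE}$ is continuous and $R>0$, it equals the random coding FA exponent.*

The proof in [1] takes continuity for granted. Remark 7 shows that some such condition is needed for the ensemble.

### B. Proof of Theorem 1

By (1), every pair satisfies

$$\Gamma_W(\tilde Q,\bar Q)\ge\Gamma_V(\tilde Q,\bar Q)+\alpha\iff F_W(\tilde Q)+\alpha\le F_V(\bar Q),\tag{6}$$

also when some terms are infinite. Call $(\tilde Q,\bar Q)$ an *alarm pair* at $\alpha$ if

$$F_W(Q)+\alpha\le F_V(\bar Q)\tag{7}$$

holds for $Q=\tilde Q$, for $Q=\bar Q$, and for every $Q$ with the same marginals and $I(Q)<R$. This restates the constraints of [1].

**Fact 3.** *$E_{\rm TE}(\alpha)$ is the infimum of $\Gamma_W$ over the alarm pairs at $\alpha$.*

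*Proof.* The inequality $\mathbf s(\tilde Q_Y,\gamma)\ge R$ says that $F_W(Q)+\alpha\le\gamma$ for every $Q$ with the given marginals and $I(Q)<R$. So $\mathcal K_4$ is (7) for these $Q$, and $\mathcal K_2$ is (7) for $Q=\bar Q$. If $I(\tilde Q)\ge R$, then $\mathcal K_3$ is (7) for $Q=\tilde Q$; otherwise both follow from $\mathcal K_4$. The feasible set of $E_B$ is therefore the set of alarm pairs. Its objective is at least $\Gamma_W$, with equality unless $\tilde Q=\bar Q$ and $I(\tilde Q)>R$.

The objective of $E_A$ is $\Gamma_W(\tilde Q,\tilde Q)$. Since $f_V\le F_V$, conditions $\mathcal J_1$ and $\mathcal J_2$ imply that $(\tilde Q,\tilde Q)$ is an alarm pair. The converse holds when $I(\tilde Q)>R$, which covers the remaining pairs. ∎

The next two lemmas are the two observations of the introduction.

**Lemma 4.** *Throw $M$ balls independently, with a common distribution, into finitely many cells. Let $N_i$ be the number of balls in cell $i$, let $\mu_i=\mathbb EN_i$, and let $a_i,b_i\ge0$. Put*

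$$t_{ii}=\mu_i\min\{a_i,b_i\},\qquad t_{ij}=\min\big\{a_i\mu_i\min(1,\mu_j),\ b_j\mu_j\min(1,\mu_i)\big\}\quad(i\ne j).$$

*Then*

$$\frac18\max_{i,j}t_{ij}\ \le\ \mathbb E\min\Big\{\sum_ia_iN_i,\ \sum_jb_jN_j\Big\}\ \le\ \sum_{i,j}t_{ij},$$

*where the lower bound assumes $M\ge2$.*

*Proof.* Let $T_{ij}=\min\{a_iN_i,b_jN_j\}$. By monotonicity and subadditivity, the minimum of the two sums lies between $\max T_{ij}$ and $\sum T_{ij}$. Clearly $\mathbb ET_{ii}=t_{ii}$, so let $i\ne j$.

Since $N_j$ is an integer, $T_{ij}\le a_i\min\{N_i,N_iN_j\}$. Also $\mathbb EN_iN_j=(1-1/M)\mu_i\mu_j$. Hence $\mathbb ET_{ij}\le a_i\mu_i\min(1,\mu_j)$, and by symmetry $\mathbb ET_{ij}\le t_{ij}$.

For the lower bound we may assume $t_{ij}>0$. Use $\min\{u,v\}\ge uv/(u+v)$, with $0/0=0$, and expand $N_iN_j$ as a sum over ordered pairs of balls. Jensen's inequality then gives

$$\begin{aligned}\mathbb ET_{ij}&\ge\Big(1-\frac1M\Big)\mu_i\mu_j\,\mathbb E\Big[\frac{a_ib_j}{a_iN_i+b_jN_j}\ \Big|\ \text{ball 1 is in }i,\ \text{ball 2 is in }j\Big]\\&\ge\frac{a_ib_j\mu_i\mu_j}{2[a_i(1+\mu_i)+b_j(1+\mu_j)]}\\&\ge\frac{a_ib_j\mu_i\mu_j}{8\max\{a_i\max(1,\mu_i),\,b_j\max(1,\mu_j)\}}=\frac{t_{ij}}8.\qquad∎\end{aligned}$$

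**Lemma 5.** *Every pair with $\Gamma_V(\tilde Q,\bar Q)<G(\alpha)$ is an alarm pair at $\alpha$.*

*Proof.* Let $Q$ be any distribution tested in (7), and substitute it for $\tilde Q$. This does not increase $\Gamma_V$, because either $Q=\tilde Q$ or $\Gamma_V(Q,\bar Q)=D_V(\bar Q)$. Hence $\Gamma_V(Q,\bar Q)+\alpha<E(\alpha)$. Definition (5) forces $\Gamma_W(Q,\bar Q)\ge E(\alpha)$, and (6) gives (7). ∎

*Proof of Theorem 1(a).* By (6), an alarm pair has $\max\{\Gamma_W,\Gamma_V+\alpha\}=\Gamma_W$. Fact 3 therefore gives $E\le E_{\rm TE}$. For the reverse inequality we may assume that $E$ is finite. If $\alpha$ is not saturated, the monotonicity of $G$ leaves two possibilities.

- $G(\beta)<G(\alpha)$ for all $\beta>\alpha$. A minimizer for $E(\beta)$ has $\Gamma_V\le G(\beta)$, so it is an alarm pair at $\alpha$ by Lemma 5. Thus $E_{\rm TE}(\alpha)\le E(\beta)$. Let $\beta\downarrow\alpha$.
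- $G(\beta)>G(\alpha)$ for all $\beta<\alpha$. By Lemma 5, a minimizer for $E(\alpha)$ is an alarm pair at every $\beta<\alpha$, and hence at $\alpha$. Thus $E_{\rm TE}(\alpha)\le E(\alpha)$. ∎

*Proof of Theorem 1(b).* Fix $\mathbf y$. Take the codewords as balls, and take the joint types with marginals $P_n$ and $\hat Q_{\mathbf y}$ as cells. The count $N(Q|\mathbf y)=|\{m:\hat Q_{\mathbf x_m\mathbf y}=Q\}|$ has mean $\mu_Q\doteq e^{n(R-I(Q))}$. With

$$a_Q=\frac{e^{nf_W(Q)}}M,\qquad b_Q=\frac{e^{n(f_V(Q)-\alpha)}}M,$$

the two sums in Lemma 4 are $W_{\mathcal C}(\mathbf y)$ and $e^{-n\alpha}V_{\mathcal C}(\mathbf y)$. Moreover, $\min(1,\mu_Q)\doteq e^{-nc(Q)}$ and

$$|\mathcal T(Q_Y)|\,a_Q\mu_Q\doteq e^{-nD_W(Q)},\qquad|\mathcal T(Q_Y)|\,b_Q\mu_Q\doteq e^{-n(D_V(Q)+\alpha)}.$$

Thus $|\mathcal T(\tilde Q_Y)|\,t_{\tilde Q\bar Q}\doteq e^{-n\max\{\Gamma_W,\Gamma_V+\alpha\}}$. There are polynomially many types, so summing over $\mathbf y$ gives

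$$\mathbb EL_n(\alpha)\ \dot\le\ e^{-nE^{(n)}(\alpha)},\qquad\text{with }\doteq\text{ if }M\ge2.\tag{8}$$

Here $E^{(n)}$ is the minimum (5) taken over pairs of $n$-types with $X$-marginal $P_n$.

Compactness and lower semicontinuity give $\liminf E^{(n)}(\alpha)\ge E(\alpha)$. For each $n$, choose a codebook whose risk is at most the average. The right inequality in (3) then gives both bounds at once. It gives the same bounds for the ensemble averages. ∎

*Proof of Theorem 1(c).* Now $P_n=P_X$ and $M\ge2$, and either hypothesis implies that $E$ is finite. Round a minimizer for $E(\beta)$, using the same rounded distribution twice if $\tilde Q=\bar Q$. This shows that $E^{(n)}(\beta)\to E(\beta)$. By (8), $\mathbb EL_n(\beta)$ has exponent exactly $E(\beta)$ for every $\beta$. The left inequality in (3), applied at $\beta$ to our detector, reads

$$\mathbb EL_n(\beta)\le\mathbb EP_{\rm FA}+e^{-n\beta}\,\mathbb EP_{\rm MD}.$$

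Suppose that $\beta>\alpha$ and $G(\beta)<G(\alpha)$. The last term has exponent at least $\beta+G(\alpha)>E(\beta)$, so it is negligible. Hence $\limsup-\frac1n\log\mathbb EP_{\rm FA}\le E(\beta)$. Let $\beta\downarrow\alpha$.

Suppose that $\beta<\alpha$ and $E(\beta)<E(\alpha)$. Then the FA term is negligible, and $\limsup-\frac1n\log\mathbb EP_{\rm MD}\le G(\beta)$. Let $\beta\uparrow\alpha$. ∎

**Remark 6.** At $R=0$ there is only one codeword, and $T_{ij}=0$ for $i\ne j$. Parts (b) and (c) then hold, by the same proofs, with the minimum (5) restricted to $\tilde Q=\bar Q$.

### C. Discussion

1. *Computation.* Separating the diagonal in (5) gives $E=\min\{E_1,E_2\}$, where

   $$E_1(\alpha)=\min_{Q:\,Q_X=P_X}\max\{D_W(Q),\ D_V(Q)+\alpha\},$$

   $$E_2(\alpha)=\min_{(\tilde Q,\bar Q)}\max\{D_W(\tilde Q)+c(\bar Q),\ D_V(\bar Q)+c(\tilde Q)+\alpha\}.$$

   Both are convex programs, since $D_W$, $D_V$ and $c$ are convex for fixed $P_X$. At unsaturated thresholds, this removes the nonconvexity that led [1] to pose efficient computation as an open problem.

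2. *Location of the saturated thresholds.* Suppose that $W$ has no zero entries. Each function $E_i(\alpha)-\alpha$ is convex and nonnegative. It vanishes for large $\alpha$: take $\bar Q=P_X\times V$, with $\tilde Q=\bar Q$ for $E_1$ and $\tilde Q=P_X\times\bar Q_Y$ for $E_2$. Each therefore decreases strictly while it is positive, and so does $G$. Thus (4) can fail only where $G(\alpha)=0$. Symmetrically, if $V$ has no zero entries, $E$ increases strictly while it is positive. For two such channels, both bounds of Theorem 1(b) are exact whenever both are positive and $R>0$.

3. *Dependence on the rate.* Formula (5) shows that $E$ is nonincreasing in $R$, which is not apparent from the expression for $E_{\rm TE}$.

## V. An Example: Two Binary Symmetric Channels

Take the channels used in [1], with crossover probabilities $0.1$ for $W$ and $0.4$ for $V$. Let $P_X$ and $R$ be arbitrary, and let $\alpha>\log4$. Since $V(y|x)\le4W(y|x)$, neither $\mathcal J_1$ nor $\mathcal K_2$ can hold. So $E_{\rm TE}(\alpha)=\infty$, and (4) promises two infinite exponents.

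However, every output sequence has probability at least $0.1^n$ under both hypotheses. Every code and every detector therefore has $P_{\rm FA}+P_{\rm MD}\ge0.1^n$, so (4) is false. A detector with this threshold never rejects, and its MD exponent is $0=G(\alpha)$, in agreement with Theorem 1.

The faulty step is the balance relation in [1, Proposition 4]. Its proof needs a change of threshold to improve an exponent strictly, and continuity does not guarantee this.

## Appendix: Proof of Proposition 2

This appendix is the only place where concentration of the enumerators [3] is used. A binomial variable $N$ with mean $\mu$ satisfies $\mathbb Ee^{\pm N}\le\exp\{\mu(e^{\pm1}-1)\}$. By Markov's inequality and the union bound, with probability at least $1-e^{-n^2+O(n)}$,

$$\mu_Q/2-n^2<N(Q|\mathbf y)<2\mu_Q+n^2$$

for all $\mathbf y$ and all cells $Q$. The exceptional codebooks affect no exponent, so we discard them.

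Call $Q$ *present* if $N(Q|\mathbf y)\ge1$. Present types have $N(Q|\mathbf y)\doteq e^{n[R-I(Q)]_+}$. Hence

$$MW_{\mathcal C}(\mathbf y)\doteq\max_{Q\text{ present}}e^{nF_W(Q)},\qquad MV_{\mathcal C}(\mathbf y)\doteq\max_{Q\text{ present}}e^{nF_V(Q)}.\tag{9}$$

Fix $\epsilon>0$ and suppose that the first codeword is sent over $W$. Changing $R$ by at most $\epsilon$ changes both $F_V(\bar Q)-F_W(Q)$ and $\Gamma_W$ by at most $\epsilon$.

*Upper bound on the FA probability.* Suppose that $\mathbf y$ is rejected. Let $\tilde Q=\hat Q_{\mathbf x_1\mathbf y}$, and let $\bar Q$ maximize $F_V$ among the present types. By (2) and (9), inequality (7) holds up to $o(1)$ for all present $Q$. It also holds up to $o(1)$ for all $Q\in\mathcal Q_W$ with the same marginals and $I(Q)<R-\epsilon$, because such a $Q$ rounds to a present type.

For large $n$, $(\tilde Q,\bar Q)$ is therefore an alarm pair for the parameters $([R-\epsilon]_+,\alpha-2\epsilon,P_n)$. For any fixed pair, the probability that $\hat Q_{\mathbf X_1\mathbf Y}=\tilde Q$ and that $\bar Q$ is present is $\dot\le\,e^{-n\Gamma_W}$. Fact 3 and the union bound give

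$$\liminf_n-\tfrac1n\log\mathbb EP_{\rm FA}\ge\liminf_nE_{\rm TE}([R-\epsilon]_+,\alpha-2\epsilon,P_n)-\epsilon.$$

Let $\epsilon\downarrow0$ and use lower semicontinuity. By Markov's inequality, some codebook has both error probabilities at most three times their averages. This proves the first assertion.

*Channels without zeros.* If $W$ has no zero entries, then $F_W$ is continuous. Consider alarm pairs $(\tilde Q_k,\bar Q_k)\to(\tilde Q,\bar Q)$ whose parameters converge to $(R,\alpha,P_X)$. Any $Q$ with the marginals of $\tilde Q$ and $I(Q)<R$ is approached by $\tilde Q_k+\lambda(Q-\tilde Q)$, as $k\to\infty$ and then $\lambda\uparrow1$. For $\lambda<1$ and large $k$, these are distributions with the marginals of $\tilde Q_k$. Since $F_V$ is upper semicontinuous, every instance of (7) passes to the limit. The limit is thus an alarm pair, and Fact 3 shows that $E_{\rm TE}$ is lower semicontinuous.

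*Lower bound on the FA probability.* Let $R>0$ and $P_n=P_X$. Take an alarm pair for $(R+\epsilon,\alpha+2\epsilon,P_X)$ with finite $\Gamma_W$, and round it to $(\tilde Q_n,\bar Q_n)$ as in the proof of Theorem 1(c). Consider the event that

- $\hat Q_{\mathbf X_1\mathbf Y}=\tilde Q_n$;
- no type with $I(Q)>R+\epsilon/2$ is present, except possibly $\tilde Q_n$ and $\bar Q_n$;
- $\bar Q_n$ is present.

Given $(\mathbf X_1,\mathbf Y)$ of type $\tilde Q_n$, the second condition has probability tending to one. Conditioning on it leaves the other codewords independent and does not decrease their chance of having type $\bar Q_n$. The event therefore has probability $\dot\ge\,e^{-n\Gamma_W(\tilde Q,\bar Q)}$.

On this event, any limit point $Q$ of present types equals $\tilde Q$, equals $\bar Q$, or has $I(Q)<R+\epsilon$. It thus satisfies $F_W(Q)+\alpha+\epsilon\le F_V(\bar Q)$ at rate $R$. Since $F_W$ is upper semicontinuous and $F_V(\bar Q_n)\to F_V(\bar Q)>-\infty$, relations (9) and (2) force rejection for large $n$. Consequently,

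$$\limsup_n-\tfrac1n\log\mathbb EP_{\rm FA}\le E_{\rm TE}(R+\epsilon,\alpha+2\epsilon,P_X)+\epsilon.$$

Letting $\epsilon\downarrow0$ completes the proof. ∎

**Remark 7.** Let $W$ and $V$ add noise modulo 3, with noise distributions $(0.7,0.3,0)$ and $(0.6,0.3,0.1)$. Let $P_X$ be uniform, let $\alpha=\log2$, and let $R>0$ be small. An alarm pair with finite $\Gamma_W$ needs $F_V(\bar Q)\ge\log0.6$. This forces $\bar Q$ to be noiseless, which violates $\mathcal K_2$. So $E_{\rm TE}=\infty$.

Nevertheless, a false alarm occurs if the true noise is all ones, 432 other codewords explain $\mathbf y$ by three noise symbols equal to 2 and zeros elsewhere, and all remaining codewords have zero likelihood under $W$. This event has a finite exponent. The ensemble FA bound can therefore fail at a discontinuity of $E_{\rm TE}$.

## References

[1] N. Weinberger and N. Merhav, "Channel detection in coded communication," arXiv:1509.01806, Sept. 2015. Statements and numbering refer to this version.

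[2] N. Weinberger and N. Merhav, "Codeword or noise? Exact random coding exponents for joint detection and decoding," *IEEE Trans. Inf. Theory*, vol. 60, no. 9, 2014.

[3] N. Merhav and N. Weinberger, "A toolbox for refined information-theoretic analyses with applications," arXiv:2406.00744, 2024.

[4] N. Merhav, "Soft covering through the lens of hypothesis testing," arXiv:2605.19573, 2026.

[5] N. Weinberger and Y. Kochman, "On the reliability function of distributed hypothesis testing under optimal detection," arXiv:1801.03687, 2018.

[6] X. He, S. S. Pradhan, and A. Winter, "On the strong converse exponent and error exponent of the classical soft covering," arXiv:2409.18307, 2024.

[7] M. H. Yassaee, M. R. Aref, and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," in *Proc. IEEE Int. Symp. Inf. Theory*, 2013.

[8] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

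[9] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
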